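\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{algorithm}
\usepackage{tcolorbox}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\E}{\mathbf{E}}
\renewcommand{\Pr}{\mathbf{Pr}}
\newcommand{\eset}{\mathcal{E}}

\title{Online Correlated Selection by Majority Vote}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An online correlated selection (OCS) algorithm receives pairs of elements one at a time and selects one element from each pair.
Its quality is a parameter $\gamma$ that measures the negative correlation between the selections.
Gao, He, Huang, Nie, Yuan, and Zhong (2021) proved that the best $\gamma$ lies between $0.167$ and $0.25$.
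Their algorithm runs a probabilistic automaton on a random forest, which is itself built by two further automata.
This paper gives a short proof of their theorem.
We decide each round by a majority vote of four independent biased bits, with a suitable rule for ties.
The analysis consists of one small table, one covariance inequality, and one linear recurrence.
It yields the slightly better value $\gamma = 0.173$.
We also recast the proof of the upper bound as a variance calculation.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

An advertising platform must assign each impression before it sees the next one.
When two advertisers are equally good candidates, it is natural to toss a coin.
Independent coins, however, may pass over the same advertiser many times in a row, and the platform would do better if a loss in one round made a win in the next more likely.

\medskip
\begin{tcolorbox}[colback=lightgray!40,arc=0pt,outer arc=0pt,boxrule=.5pt]
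\textbf{Example.~}
On the pairs $\{1,2\}, \{1,3\}$, independent coins leave element $1$ unselected with probability $\frac14$.
Letting the loser of the first round win its next round reduces this to $0$.
On the pairs $\{1,2\}, \{3,4\}, \{1,3\}$, however, elements $1$ and $3$ may both enter the last round as losers, and only one of them can be compensated.
\end{tcolorbox}
\medskip

Fahrbach, Huang, Tao, and Zadimoghaddam~\cite{FHTZ} formalized this task as \emph{online correlated selection}, and used it to beat the ratio $\frac12$ in edge-weighted online bipartite matching.
A $\gamma$-OCS misses an element in $k$ consecutive appearances with probability at most $2^{-k}(1-\gamma)^{k-1}$, and these bounds must multiply over disjoint stretches of appearances.
They achieved $\gamma = 0.109$ and asked for the optimal value.

Gao, He, Huang, Nie, Yuan, and Zhong~\cite{GHHNYZ} narrowed the answer to the interval $[0.167, 0.25]$.
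This is the title result of their paper (Informal Theorem~3, proved in Section~5 and Appendix~C there).
Their algorithm has two stages.
The first partitions the arcs of a dependence graph into pseudo-paths, and runs a three-state automaton and its time reversal along them to sample a forest.
The second runs a five-state automaton down the forest.
The stages contribute factors $0.404$ and $\sqrt2-1$ to $\gamma$, and each needs its own structural lemmas and case analysis.

\subsection{Our Contributions}

\paragraph{A Short Proof.}
We reprove both bounds from first principles, with a slightly better constant for the algorithm.
See Table~\ref{tab:summary}.

\paragraph{Informal Theorem.}
\emph{There is a $0.173$-OCS that performs a constant number of operations per round.
No algorithm, whatever its running time, is a $\gamma$-OCS with $\gamma > \frac14$.}

\paragraph{Independent Bits in Place of Forests and Automata.}
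Our algorithm places one random bit between every two consecutive appearances of an element.
The bit votes for the element in one of these two rounds and against it in the other.
Each round thus receives four votes, and it follows the majority.
Since all bits are independent, the analysis never needs to examine how the appearances of different elements interleave.
The constant comes from biasing the bits, which lets us settle most ties without fresh randomness.

\begin{table}[t]
\centering
\caption{Bounds on the best $\gamma$ for which a $\gamma$-OCS exists.}
\label{tab:summary}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{lccl}
\toprule
& Achievable & Impossible & Algorithm \\
\midrule
Fahrbach et al.~\cite{FHTZ} & $0.109$ & $\gamma = 1$ & random matching of rounds \\
Gao et al.~\cite{GHHNYZ} & $0.167$ & $\gamma > \frac14$ & random forest and three automata \\
\textbf{This paper} & $0.173$ & $\gamma > \frac14$ & majority of four independent bits \\
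\bottomrule
\end{tabular}
\end{table}

\subsection{Other Related Works}

\paragraph{Sources of the Ideas.}
Giving each element its own independent random sequence, and deciding each round by a monotone contest, is the approach of Blanc and Charikar~\cite{BC}.
So is the step that replaces an element's opponents by independent copies.
Huang, Patton, Yang, and Zhao~\cite{HPYZ} develop this approach into a general framework, and Lemma~\ref{lem:decoupling} is an elementary instance of the same step.
Keeping a bit per element and toggling one such bit per round is borrowed from the variant of OCS in \cite[Section~6.4]{GHHNYZ}, which is designed for a weaker guarantee than $\gamma$-OCS.
The benefit of biased bits is known in the theory of one-dependent processes, where the AND of consecutive biased bits maximizes the correlation between neighbors~\cite{Katz,GKV}.
The hard instance in Subsection~\ref{sec:hardness} is that of Gao et al.
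What is new here is the biased voting rule and its analysis.

\paragraph{Multi-way OCS and Online Matching.}
Gao et al.~\cite{GHHNYZ} also study semi-OCS and give a $0.519$-competitive algorithm for edge-weighted matching.
Those are separate results, which we do not revisit.
Later progress on edge-weighted matching uses more than two candidates per round~\cite{SA,BC,HPYZ,FH}, with ratios up to $0.6$ announced by Farhadi and Hajiaghayi~\cite{FH}.
To our knowledge, the construction in \cite{GHHNYZ} has remained the only proof that a $0.167$-OCS exists.

\section{Preliminaries}
\label{sec:preliminaries}

An \emph{instance} is a sequence $\eset^1, \dots, \eset^T$ of pairs of distinct elements, fixed independently of the algorithm's randomness.
In round $t$ the algorithm sees $\eset^t$ and must select one of its two elements.
An element $e$ is \emph{unselected in} a set of rounds if none of those rounds selects it.
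A \emph{run} of $e$ is a nonempty set of rounds that are consecutive in the list of all rounds containing $e$.

\begin{definition}[$\gamma$-OCS, Fahrbach et al.~\cite{FHTZ}]
\label{def:ocs}
Let $\gamma \in [0,1]$.
An online algorithm is a $\gamma$-OCS if, for every instance, every element $e$, and all disjoint runs of $e$ with lengths $k_1, \dots, k_m$, the probability that $e$ is unselected in the union of these runs is at most:
\[
    \prod_{i=1}^m 2^{-k_i} (1-\gamma)^{k_i-1} ~.
\]
\end{definition}

A $\gamma$-OCS is also a $\gamma'$-OCS for every $\gamma' \in [0,\gamma]$.
For a function $g$ of several bits, $\partial_i g$ denotes its value when the $i$-th bit is $1$ minus its value when that bit is $0$.

\section{Algorithm and Hardness for OCS}
\label{sec:ocs}

\begin{theorem}
\label{thm:ocs}
Algorithm~\ref{alg:vote} performs a constant number of operations per round, and is a $\gamma$-OCS for:
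\[
    \gamma = \frac{40}{49} \Big( \frac{113}{245} \Big)^2 > 0.173 ~.
\]
\end{theorem}

\subsection{Roadmap}

Each element carries a random bit, its \emph{flag}, which is redrawn whenever the element appears.
A flag equal to $1$ votes against its owner in the round that draws it, and for its owner in the owner's next round.
A flag equal to $0$ does the opposite.
We will show that $\gamma = 4v\delta^2$, where $v$ is the variance of a flag and $\delta$ is a lower bound on the influence of each vote on the selection.

With fair flags and fair tie-breaking, $v = \frac14$ and $\delta = \frac38$, which gives only $\frac{9}{64} \approx 0.14$.
The loss comes from ties: three rounds in eight are decided by a coin that is correlated with nothing else.
We therefore bias each flag toward a deterministic value, its \emph{lean}.
The leans are chosen so that they always predict a vote of three to one.
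The predicted loser then needs almost all of the ties in order to win half of the time, and a coin is needed in only about $5\%$ of the rounds.

\subsection{Algorithm}

\begin{algorithm}[t]
\caption{OCS by majority vote}
\label{alg:vote}
\smallskip
\textbf{State variables:} (for each element $e$)
\begin{itemize}
    \item A lean $\lambda_e \in \{0,1\}$, initially $0$.
    \item A flag in $\{0,1\}$, first drawn just before $e$'s first round.
    Every draw independently returns the current $\lambda_e$ with probability $\frac57$.
    Otherwise it returns $1-\lambda_e$, and we call the flag \emph{deviant}.
\end{itemize}
\textbf{For each round $t$:} (write $\eset^t = \{e_1, e_2\}$ in the order given)
\begin{enumerate}
    \item The \emph{underdog} is $e_1$ if $\lambda_{e_1} = 0$, and $e_2$ otherwise.
    The other element is the \emph{favorite}.
    \item Replace $\lambda_{e_1}$ by $1-\lambda_{e_1}$.
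    Then draw new flags for both $e_1$ and $e_2$.
    \item The two old flags and the two new flags each vote for $e_1$ or $e_2$.
    An old flag votes for its owner if and only if it is $1$.
    A new flag votes for its owner if and only if it is $0$.
    \item If an element has three or four votes, select it.
    \item In a tie, select the underdog if exactly one of the four flags is deviant.
    In any other tie, select the underdog with probability $\frac{63}{80}$, using a fresh coin, and the favorite otherwise.
\end{enumerate}
\end{algorithm}

See Algorithm~\ref{alg:vote}.
The leans, and hence the underdogs, depend only on the instance.
The flags drawn during the execution are therefore mutually independent, and each has variance $v = \frac27 \cdot \frac57$.
For the rest of the analysis, let:
\[
    v = \frac{10}{49} ~, \qquad \delta = \frac{113}{245} ~, \qquad \gamma = 4v\delta^2 ~.
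\]

\subsection{Properties of a Single Round}

Fix an element $e$.
For a round $t$ containing $e$, let $L_t$ be the probability that round $t$ does not select $e$, as a function of the four flags that vote in it.

\begin{lemma}
\label{lem:round}
The function $L_t$ has the following properties.
\begin{enumerate}
    \item It is non-increasing in $e$'s old flag and in the other element's new flag.
    It is non-decreasing in $e$'s new flag and in the other element's old flag.
    \item $\E\, L_t = \frac12$.
    \item $|\E\, \partial_i L_t| \ge \delta$ and $|\E\, \partial_i \partial_j L_t| \le 2\delta^2$ for any two distinct flags $i, j$ of the round.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose first that no flag is deviant.
The lean of $e_1$ changes, so both of its flags vote for the favorite.
The lean of $e_2$ does not change, so its two flags vote for different elements.
Thus three flags vote for the favorite and one for the underdog.

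In general, let $z_1, z_2, z_3$ indicate whether those three flags are deviant, and let $z_4$ do the same for the fourth.
These bits are independent, and each is $1$ with probability $\frac27$.
The underdog receives $z_1+z_2+z_3+1-z_4$ votes.
A tie therefore has either $z_1+z_2+z_3 = 1$ and $z_4 = 0$, or $z_1+z_2+z_3 = 2$ and $z_4 = 1$.

Let $f(z_1,z_2,z_3,z_4)$ be the probability of selecting the underdog.
The first line of the table lists its values, and each further line takes successive differences of the line above.
The last two columns average the listed values against the binomial weights.
\begin{center}
\small
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{lllllcc}
\toprule
& & & \multicolumn{2}{c}{Values} & \multicolumn{2}{c}{Averages} \\
& Argument & Weights & $z_4 = 0$ & $z_4 = 1$ & $z_4 = 0$ & $z_4 = 1$ \\
\midrule
$f$ & $z_1+z_2+z_3$ & $\frac{1}{343}(125,150,60,8)$ & $(0,1,1,1)$ & $(0,0,\frac{63}{80},1)$ & $\frac{218}{343}$ & $\frac{221}{1372}$ \\
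$\partial_1 f$ & $z_2+z_3$ & $\frac{1}{49}(25,20,4)$ & $(1,0,0)$ & $(0,\frac{63}{80},\frac{17}{80})$ & $\frac{25}{49}$ & $\frac{83}{245}$ \\
$\partial_1\partial_2 f$ & $z_3$ & $\frac17(5,2)$ & $(-1,0)$ & $(\frac{63}{80},-\frac{46}{80})$ & $-\frac57$ & $\frac{223}{560}$ \\
\bottomrule
\end{tabular}
\end{center}

By the first line, $f$ is non-decreasing in $z_1, z_2, z_3$ and non-increasing in $z_4$.
In other words, moving a vote to an element never lowers its chance of being selected.
This is the first property.

Combining the last two columns with weights $\frac57$ and $\frac27$, or subtracting them, we get:
\[
    \E f = \frac12 ~, \quad
    \E\, \partial_1 f = \frac{113}{245} ~, \quad
    \E\, \partial_1\partial_2 f = -\frac{111}{280} ~, \quad
    \E\, \partial_4 f = -\frac{93}{196} ~, \quad
    \E\, \partial_1\partial_4 f = -\frac{6}{35} ~.
\]
By the symmetry among $z_1, z_2, z_3$, these cover all first and second differences.
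We have $\frac{93}{196} > \delta$ and $\frac{6}{35} < \frac{111}{280} < 0.4 < 2\delta^2$.
Finally, $L_t$ equals $f$ or $1-f$, and each flag equals $z_i$ or $1-z_i$.
These substitutions preserve the mean $\frac12$ and change the expected differences only in sign.
\end{proof}

\subsection{Analysis: Proof of Theorem~\ref{thm:ocs}}

Let $\ell_t \ge 0$ be the average of $L_t$ over the two flags of the other element.
It is a function of $e$'s old and new flags in round $t$.
We first show that meeting the same opponent repeatedly can only help $e$.

\begin{lemma}
\label{lem:decoupling}
For any set $U$ of rounds containing $e$:
\[
    \Pr\big[\, e \text{ is unselected in } U \,\big] \le \E \prod_{t \in U} \ell_t ~.
\]
\end{lemma}

\begin{proof}
Given all flags, the selections in different rounds are independent.
Hence the probability equals $\E \prod_{t \in U} L_t$.

A flag $X$ of an element other than $e$ occurs in at most two factors: as a new flag in some $L_s$, and as an old flag in a later $L_t$.
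Suppose that it occurs in both, and fix all other variables.
By Lemma~\ref{lem:round}, $L_s = g(X)$ is non-increasing and $L_t = h(X)$ is non-decreasing.
For an independent copy $X'$ of $X$:
\[
    \E\big[ g(X)h(X) \big] - \E\big[ g(X)h(X') \big]
    = v \big( g(1)-g(0) \big) \big( h(1)-h(0) \big) \le 0 ~.
\]
The remaining factors are non-negative and do not involve $X$.
So replacing $X$ by $X'$ in $L_t$ does not decrease the expectation of the product.

Make this replacement for each such flag in turn.
Afterwards, every variable other than $e$'s own flags occurs in just one factor.
Averaging over those variables turns each $L_t$ into $\ell_t$.
\end{proof}

Next we bound the product along one run.

\begin{lemma}
\label{lem:run}
For any run $t_1 < \dots < t_k$ of $e$:
\[
    \E \prod_{i=1}^k \ell_{t_i} \le 2^{-k} (1-\gamma)^{k-1} ~.
\]
\end{lemma}

\begin{proof}
Let $X_{i-1}$ and $X_i$ be $e$'s old and new flags in round $t_i$, and let $\xi_i = X_i - \E X_i$.
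The variables $\xi_0, \dots, \xi_k$ are independent, with mean $0$ and variance $v$.
A function of two bits is multilinear in them, so by Lemma~\ref{lem:round} we can write:
\[
    \ell_{t_i} = \frac12 - a_i \xi_{i-1} + b_i \xi_i + c_i \xi_{i-1}\xi_i ~,
    \qquad a_i, b_i \ge \delta ~, \quad |c_i| \le 2\delta^2 ~.
\]
Indeed, taking differences and then expectations shows that $-a_i$, $b_i$, and $c_i$ are the expected differences of $L_{t_i}$ with respect to $X_{i-1}$, to $X_i$, and to both.

Let $P_i = \E[\ell_{t_1} \cdots \ell_{t_i}] \ge 0$ and $Q_i = \E[\ell_{t_1} \cdots \ell_{t_i} \, \xi_i]$, with $P_0 = 1$ and $Q_0 = 0$.
Since $\xi_i$ is independent of $\xi_0, \dots, \xi_{i-1}$:
\[
    P_i = \frac12 P_{i-1} - a_i Q_{i-1} ~, \qquad
    Q_i = v \big( b_i P_{i-1} + c_i Q_{i-1} \big) ~.
\]
If $Q_{i-1} \ge 0$, then:
\[
    Q_i \ge 2v\delta \Big( \frac12 P_{i-1} - \delta Q_{i-1} \Big) \ge 2v\delta P_i \ge 0 ~.
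\]
By induction this holds for all $1 \le i \le k$.
Hence, for $1 \le i < k$:
\[
    P_{i+1} \le \frac12 P_i - \delta \cdot 2v\delta P_i = \frac{1-\gamma}{2} P_i ~.
\]
The lemma follows because $P_1 = \frac12$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ocs}]
The running time is clear from the algorithm.
Let $U$ be a union of disjoint runs of $e$.
Merging two adjacent runs only decreases the bound in Definition~\ref{def:ocs}.
We may thus assume that any two of the runs are separated by a round that contains $e$ and lies outside $U$.
That round redraws $e$'s flag, so different runs involve disjoint sets of $e$'s flags.
Consequently $\E \prod_{t \in U} \ell_t$ factors over the runs, and Lemmas~\ref{lem:decoupling} and~\ref{lem:run} give the required bound.
\end{proof}

\subsection{Hardness}
\label{sec:hardness}

Gao et al.~\cite{GHHNYZ} prove the upper bound by counting three families of events and completing a square.
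We keep their instance and express the argument as the non-negativity of a variance.

\begin{theorem}[Gao et al.~\cite{GHHNYZ}]
\label{thm:hardness}
No algorithm is a $\gamma$-OCS with $\gamma > \frac14$, even if it knows the instance in advance and has unbounded running time.
\end{theorem}

\begin{proof}
Run any $\gamma$-OCS on $T \ge 2$ rounds that alternate between $\{0,1\}$ and $\{0,2\}$.
Let $\sigma_t = 1$ if round $t$ selects element $0$, and $\sigma_t = -1$ otherwise.
Each element of a round is unselected in it with probability at most $\frac12$, so $\E\, \sigma_t = 0$.
Hence, for $s < t$:
\[
    \Pr[\sigma_s = \sigma_t = 1] = \Pr[\sigma_s = \sigma_t = -1] = \frac{1 + \E\, \sigma_s\sigma_t}{4} ~.
\]
The guarantee for element $0$ gives $\E\, \sigma_s\sigma_t \le 0$ for all $s < t$, and $\E\, \sigma_s\sigma_{s+1} \le -\gamma$.
Rounds $s$ and $s+2$ form a run of element $1$ or of element $2$, which gives $\E\, \sigma_s\sigma_{s+2} \le -\gamma$.
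Therefore:
\[
    0 \le \E \Big( \sum_{t=1}^T \sigma_t \Big)^2 \le T - 2\gamma \big( (T-1) + (T-2) \big) ~.
\]
Letting $T \to \infty$ shows that $\gamma \le \frac14$.
\end{proof}

\end{document}
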